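\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Sharp asymptotics for hiding probabilities of restriction samples and planar Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a one-sided restriction sample hides another one across a half-annulus of ratio $R$ with probability $cR^{-\sigma}(1+O(R^{-\chi}))$, where $\sigma$ is Werner's hiding exponent. This holds for all positive values of the two restriction exponents, and also for planar Brownian motions. If the Brownian paths are cut down to a strip before their boundary is taken, we show that $\sigma$ must be replaced by $\min(\sigma,1)$, with a logarithmic correction when $\sigma=1$.
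\end{abstract}

\section{Introduction}

Non-intersection probabilities for Brownian motions are understood in much more detail than their exponents alone convey. The planar exponents were computed by Lawler, Schramm and Werner (see \cite{LSW1} for the half-plane). Estimates up to constants, and convergence of the conditioned paths, can be found in \cite{L,LSWs}. Asymptotics with a limiting constant and a power-law error were obtained by coupling methods in \cite{LV} for three-dimensional paths, and in \cite{DGLZ} for arm events in percolation.

Much less is known about the hiding events introduced by Werner \cite{W}. Here paths are allowed to intersect, but some of them may not contribute to the right boundary of the union. For two independent one-sided restriction samples $K_\eta$ and $K_\beta$, Werner found that the exponent for $K_\eta$ to hide $K_\beta$ is
\begin{equation}\label{sigma}
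\sigma=\sigma(\eta,\beta)=\frac14\left(\sqrt{24\beta+(\sqrt{1+24\eta}-3)^2}-(\sqrt{1+24\eta}-3)\right).
\end{equation}
This comes from an exact formula for an SLE$(8/3,\rho)$ that is started away from its force point and run for a given capacity. The passage to events described in Euclidean terms is only sketched in \cite{W}, and the conclusions are stated at the level of exponents. These exponents were later studied in the physics literature \cite{D,DB}, but we know of no finer estimate for the hiding probabilities. One obstacle, noted in \cite{W}, is the lack of submultiplicativity: a point that is exposed at one stage may be covered later by a path returning from far away.

We shall determine the asymptotic behavior of these probabilities. Let $H(r,R)$ be the event that the right boundary of $K_\eta\cup K_\beta$ contains no point $z\in K_\beta$ with $r\le|z|\le R$.

\begin{theorem}\label{T1}
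For all $\eta,\beta>0$ there exist $c,\chi>0$ such that, as $R/r\to\infty$,
$$\Prob[H(r,R)]=c\,(r/R)^{\sigma}\left(1+O((r/R)^{\chi})\right).$$
If $\eta$ and $\beta$ are integers, the same holds, with another constant, when $|z|$ is replaced by $\Im z$.
\end{theorem}

Because the constant exists, one can pass to the limit in conditional probabilities. Given $H(r,R)$, the union converges as $r\to0$ and $R\to\infty$ to a restriction sample of exponent $\eta+\beta+\sigma$, in the sense of avoidance probabilities (Section \ref{cond}).

Now consider the example in the introduction of \cite{W}. Take $m\ge1$ red and $n\ge1$ blue independent Brownian motions, started from $i$ and stopped at height $R$. One asks that they stay in the upper half-plane $\HH$ and that the blue ones be hidden from $+\infty$ in the strip $\{1\le\Im z\le R\}$. This can mean two things, according to whether the boundary or the paths are restricted to the strip.
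\begin{itemize}
\item $\mathcal A_R$: the paths stay in $\HH$, and no blue point of height at least $1$ is on the boundary of the component containing $+\infty$ of $\{0<\Im z<R\}\setminus([0,i]\cup\text{paths})$. The segment $[0,i]$ serves to separate right from left.
\item $\mathcal B_R$: the paths stay in $\HH$, and no blue point is on the boundary of the component containing $+\infty$ of $\{1<\Im z<R\}\setminus\text{paths}$.
\end{itemize}
Clearly $\mathcal A_R\subset\mathcal B_R$. The exponent $m+n+\sigma(m,n)$ given in \cite{W} is always correct for the first event, but not for the second.

\begin{theorem}\label{T2}
Let $m,n\ge1$ and $\sigma=\sigma(m,n)$. There exist $c,c',\chi>0$ such that, as $R\to\infty$,
$$\Prob[\mathcal A_R]=c\,R^{-m-n-\sigma}(1+O(R^{-\chi}))$$
and
$$\Prob[\mathcal B_R]\sim c'R^{-m-n}\times
\begin{cases}
R^{-\sigma}&\text{if } n(3n+2)<8m,\\
R^{-1}\log R&\text{if } n(3n+2)=8m,\\
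R^{-1}&\text{if } n(3n+2)>8m.
\end{cases}$$
\end{theorem}

The three cases correspond to $\sigma<1$, $\sigma=1$ and $\sigma>1$. For $m=n=1$ both events have exponent $(3+\sqrt7)/2$. For $m=n=2$ the probabilities are of order $R^{-5}$ and $R^{-5}\log R$. For $m=1$ and $n=4$ they are of order $R^{-7}$ and $R^{-6}$. The reason is that a red path can come back to height $1$ at distance $R$ to the right, at a cost of only $1/R$.

Our method does not use a separation lemma. We define local configurations, called gates, at which the hiding event factorizes exactly. Gates can be created by reordering pieces of the paths, so that long stretches without a gate are negligible. The counting argument is modelled on Kesten's pattern theorem \cite{K}, the renewal analysis on Ornstein--Zernike theory \cite{CC}, and exact independence is obtained by Nummelin's splitting \cite{N}. The value of the exponent enters through Werner's Girsanov formula. The constants and $\chi$ are not explicit, and we do not treat the two-sided or radial events of \cite{W}.

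\section{Background}

\subsection{One-sided restriction}

Let $A\subset\overline\HH$ be compact and disjoint from $\R_-=(-\infty,0]$, with $\HH\setminus A$ simply connected. Let $\Phi_A$ map $\HH\setminus A$ conformally onto $\HH$, with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity. The one-sided restriction sample $K_\eta\supset\R_-$ is the left-filled set such that $\Prob[K_\eta\cap A=\emptyset]=\Phi_A'(0)^\eta$ for all such $A$. Given $K_\eta\cap A=\emptyset$, the set $\Phi_A(K_\eta)$ has the law of $K_\eta$. Exponents add under independent unions. The right boundary $\gamma$ of $K_\eta$ is an SLE$(8/3,\rho)$, where $\eta=(\rho+2)(3\rho+10)/32$. For all this, see \cite[Section 8]{LSWr}.

One can also realize $K_\beta$ by left-filling a Poisson process of intensity $\beta\mm$. Here $\mm$ is the conformally invariant measure on Brownian excursions in $\HH$ with both ends on $\R_-$, normalized by $\mm(\text{hit }A)=-\log\Phi_A'(0)$; see \cite[Section 4.3]{W2}.

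\subsection{SLE$(8/3,\rho)$ and Bessel processes}

Parametrize $\gamma$ so that $\gamma[0,t]$ has half-plane capacity $2t$. Then
\begin{equation}\label{cap}
\sup_{s\le t}|\gamma(s)|\ge\sqrt{2t},\qquad \Im\gamma(t)\le2\sqrt t .
\end{equation}
Let $g_t$, $W_t$ and $O_t$ be the Loewner maps, the driving function and the force point. The process $X=(W-O)/\sqrt{8/3}$ is a Bessel process started from $0$, of index $\nu=(\sqrt{1+24\eta}-3)/4>-1/2$. For $0<s<t$, applying $g_s-O_s$ and Loewner's equation gives
\begin{equation}\label{J}
\mm(\text{avoid }\gamma[0,s]\text{ and hit }\gamma[s,t])=J(s,t):=\frac34\int_s^t\frac{du}{X_u^2}.
\end{equation}
This is infinite if $\gamma[s,t]$ touches $\R_-$.

Put $\mu=\sqrt{\nu^2+3\beta/2}$, so that $\sigma=\mu-\nu$. The Girsanov formula used in \cite{W} reads
\begin{equation}\label{gir}
\E\left[e^{-\beta J(s,t)}\mid\gamma[0,s]\right]=X_s^\sigma\;\E_{X_s}\left[\tilde X_{t-s}^{-\sigma}\right],
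\end{equation}
where $\tilde X$ is a Bessel process of index $\mu$. (For $\nu<0$, one first passes from the process killed at $0$ to index $-\nu$ by an $h$-transform; see \cite[Chapter XI]{RY}.) Since $\sigma<2\mu+2$, the number $C_\mu=\E_0[\tilde X_1^{-\sigma}]$ is finite. By scaling and monotonicity in the starting point,
\begin{equation}\label{bes}
t^{\sigma/2}\,\E_x[\tilde X_t^{-\sigma}]\uparrow C_\mu\qquad\text{as }t\to\infty .
\end{equation}

\subsection{Reflected excursions}

Let $\alpha\in(0,1]$, let $Y$ be a three-dimensional Bessel process, and let $Y'$ be an independent real Brownian motion. If $\alpha<1$, reflect $Y'$ in Skorokhod's sense so that $Y'\ge Y\cot(\alpha\pi)$. When started from $0$, the left-filling of the path $(Y'+iY)^{1/\alpha}$ is a one-sided restriction sample of exponent $\alpha$ \cite[Section 8.2]{LSWr}.

We work with $Z=\alpha^{-1}\log(Y'+iY)$, up to time change, in the closure of the strip $S=\{x+iy:0<y<\pi\}$, and call it a path of exponent $\alpha$. The \emph{bottom} of $S$ corresponds to $\R_+$ and the \emph{top} to $\R_-$. The process $Z$ is strong Markov, is invariant under horizontal translations, and tends to $+\infty$. After time $0$ it never touches the bottom, nor the top if $\alpha=1$. It a.s. misses any given point of the top, as does obliquely reflected Brownian motion in a half-plane \cite{VW}. We use the following elementary properties.

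\begin{itemize}
\item[(P1)] The probability that $Z$ ever goes a distance $w$ to the left of its starting point tends to $0$ as $w\to\infty$, uniformly in this point. Indeed, started on the unit circle, $Y'+iY$ is unlikely to move much in a short time, and $Y$ is unlikely to be very small afterwards.
\item[(P2)] Inside $S$, $Z$ is a Brownian motion with a smooth drift. Hence it follows any given polygonal line closely with positive probability, locally uniformly in the starting point. If $\alpha<1$, the line may touch the top and one may require $Z$ to do so too, by continuity of Skorokhod's map. Exit densities from rectangles inside $S$ are continuous and positive away from the corners.
\item[(P3)] Started on $\{x=0\}$, the exit density from $\{|x|<1\}$ is bounded at heights in a compact subset of $(0,\pi)$. This follows from the bound in a small half-disc around the exit point, since the number of approaches to that point before exiting has a geometric tail.
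\end{itemize}

\section{The renewal structure of hiding events}

\subsection{A general statement}

Take independent paths $Z^1,\dots,Z^N$, each red or blue, with $Z^1$ red. The red exponents add up to $\eta>0$ and the blue ones to $\beta>0$. We assume that all exponents equal $1$ (the \emph{Brownian case}) or that all are smaller than $1$ (the \emph{reflected case}).

A \emph{boundary condition} consists of the following deterministic data in $\overline S$.
\begin{itemize}
\item On the left, in $\{x\le0\}$: the starting points (possibly $-\infty$), a closed obstacle $F_-$, a closed subset $F^b$ of $F_-$, and a Borel window $U_-$.
\item On the right, in $\{x\ge0\}$: a closed obstacle $F_+$, a closed stopping set $F^s$, and a Borel window $U_+$.
\end{itemize}
Given $L>0$, stop the paths when they hit $L+F^s$. Let $\T$ be the union of their traces with $F_-$ and $L+F_+$. The \emph{visible region} $V$ is the component of $S\setminus\T$ adjacent to the interval $(0,L)$. The \emph{forbidden points} are those of $F^b$, those of $[0,L]+i\pi$, and the points of the blue paths in $U_-\cup\{0\le x\le L\}\cup(L+U_+)$. Set
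$$E_L=\{\overline V\text{ contains no forbidden point}\}.$$
We call this the \emph{strict} event. In the Brownian case we also consider the \emph{relaxed} event, for which points $z$ of the blue paths with $\Im e^z<1$ are not forbidden.

\begin{theorem}\label{T3}
There exist $\chi>0$ and $C<\infty$, depending only on the exponents and colors, with the following property. For every boundary condition, and for the strict or the relaxed event, there is $c\in[0,C]$ such that
$$\left|e^{\sigma L}\,\Prob[E_L]-c\right|\le Ce^{-\chi L}\qquad\text{for all }L>0 .$$
If the strict event has positive probability for arbitrarily large $L$, then $c>0$.
\end{theorem}

The proof takes up the rest of this section. The constants $C$ and $c_1>0$ below may change from line to line, but never depend on $L$ or on the boundary condition.

In the \emph{reference} boundary condition, the paths start from $-\infty$ and all the sets are empty. In that case $\Prob[E_L]>0$ for all $L$. Indeed, by (P1) and (P2), with positive probability $Z^1$ has height less than $1$, and the other paths have height more than $2$, throughout $\{-1\le x\le L+1\}$.

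\subsection{Good zones}

Using (P1), choose $w_0\ge20$ so that the probability of going back by $w_0$ is at most $1/4$. Fix $w\ge w_0$, and write $L=(d+1)w+\tau$ with $d$ an integer and $0\le\tau<w$. For $1\le k\le d$, \emph{zone} $k$ is $\{|x-kw|\le7\}$. When discussing one zone, we translate it so that it is centered at $x=0$.

Cut a path when it first hits $\{x=0\}$, then when it next hits $\{|x|=1\}$, then when it next hits $\{x=0\}$, and so on. The pieces from $\{x=0\}$ to $\{|x|=1\}$ are \emph{inner}, and the others are \emph{outer}. An outer piece is a \emph{left} piece, contained in $\{x\le0\}$, or a \emph{right} piece, contained in $\{x\ge0\}$. The first one is a left piece and the last one is a right piece.

For $0<\delta<1/10$, put $I_p=[p\delta,\pi-p\delta]$ in the Brownian case and $I_p=[p\delta,\pi]$ in the reflected case. Given an integer $M$, call the zone \emph{good} if each path has at most $M$ inner pieces, the endpoints of these have heights in $[4\delta,\pi-4\delta]$, and all paths have heights in $I_4$ while in the zone. Almost surely, a zone is good once $\delta$ is small and $M$ is large.

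\begin{lemma}\label{good}
Let $\lambda>0$. If $\delta$ is small enough and $M$ large enough, then for every set $\Lambda$ of consecutive zones, the probability that at least half of them are not good is at most $Ce^{-\lambda|\Lambda|}$.
\end{lemma}

\begin{proof}
It suffices to bound the probability that one unstopped path spoils at least $|\Lambda|/2N$ zones. Cut it into \emph{steps}, each going from one of the lines $x=(k+\frac12)w$ to a neighboring one. Start counting when it first hits the line just to the left of $\Lambda$. Given the past, a step goes to the right with probability at least $3/4$. So, for $M_1$ large, only the first $M_1|\Lambda|$ steps can meet the zones of $\Lambda$, except with probability $Ce^{-\lambda|\Lambda|}$.

Call a step bad if it has more than $M_0$ inner pieces or violates one of the height conditions. For each starting point, the probability of this tends to $0$ as $M_0\to\infty$ and $\delta\to0$. The convergence is uniform, because $Y'+iY$ depends continuously on its starting point, which ranges over a compact arc at positive distance from the zones. We can therefore make this probability smaller than any $\varepsilon_0>0$. Then at least $|\Lambda|/8N$ of the first $M_1|\Lambda|$ steps are bad with probability at most $2^{M_1|\Lambda|}\varepsilon_0^{|\Lambda|/8N}$, which is at most $e^{-\lambda|\Lambda|}$ for small $\varepsilon_0$.

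A step meets at most two zones. So, outside these two exceptional events, fewer than $|\Lambda|/4N$ zones of $\Lambda$ meet a bad step, and fewer than $|\Lambda|/4N$ meet more than $8NM_1$ steps. Take $M\ge8NM_1M_0$.
\end{proof}

\subsection{Gates}

Fix a zone, and let $T_j$ and $T_j'$ be the hitting times of $\{x=3/2\}$ and $\{x=2\}$ by $Z^j$. Put $J_1=(\delta,2\delta)$ and $J_j=(1,2)$ for $j\ge2$. Call $Z^j[T_j,T'_j]$ \emph{straight} if it stays in $(1,2]\times J_j$ and both its ends have heights in the middle third of $J_j$. Given the initial height $y$, let $p_j(y,y')$ be the density of the final height on this event. By (P2), it is bounded above and below. Put $\theta_j=(\inf p_j)/p_j(y,y')$ if the piece is straight, and $\theta_j=0$ otherwise. Weighting by $\theta_j$ makes the final height uniform on the middle third of $J_j$, and independent of the path before $T_j$.

Attach to each zone an independent variable $\xi$, uniform on $(0,1)$. The zone is a \emph{gate} if the following hold.
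\begin{itemize}
\item[(G1)] $\xi\le\prod_j\theta_j$, and no path $Z^j$ returns to $\{x=-2\}$ after $T'_j$.
\item[(G2)] There are times $t_1<t_2<T_1<T_1'<t_3<t_4$ with the following properties. The \emph{walls} $Z^1[t_1,t_2]$ and $Z^1[t_3,t_4]$ lie in $[-6,-4]\times[\delta,\pi]$ and $[4,6]\times[\delta,\pi]$ respectively. Both reach height $\pi-2\delta$ in the Brownian case, and height $\pi$ in the reflected case. The \emph{floor} $Z^1[t_2,t_3]$ lies in $[-6,6]\times[\delta,2\delta]$. It does not return to $\{x=-3\}$ after hitting $\{x=-2\}$, nor to $\{x=2\}$ after hitting $\{x=3\}$. All other parts of all paths have heights in $I_3$ while in the zone.
\end{itemize}
Let $\G$ be the set of gates. The \emph{extension} of a wall is the vertical segment from its highest point to the top. It is trivial in the reflected case, and meets $\T$ only at its lower end in the Brownian case.

At a gate, let $\ell^\pm$ be the vertical segment from the point $\pm3$ of the bottom up to the first point of $\T$, which is on the floor. Let $V_-$ be the component of $(S\cap\{x<-2\})\setminus(\T\cup\ell^-)$ adjacent to the bottom just to the left of $\ell^-$. Define $V_+$ in the same way in $\{x>2\}$, to the right of $\ell^+$.

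\begin{lemma}\label{cut}
At a gate, $E_L$ holds if and only if neither $\overline{V_-}$ nor $\overline{V_+}$ contains a forbidden point.
\end{lemma}

\begin{proof}
The condition is necessary because $V_\pm\subset V$. Conversely, let $\Gamma^\pm$ be the curve that follows $\ell^\pm$, then $Z^1$ up to the highest point of the nearer wall, then the extension of that wall. These curves join the bottom to the top. By (G2),
$$\Gamma^-\subset\{-6\le x<-2\},\qquad\Gamma^+\subset\{2<x\le6\}.$$
The top is forbidden, so under our assumption $V_\pm$ cannot meet the extensions. Hence $\Gamma^\pm$ keeps $V_\pm$ at positive distance from the line $x=\pm2$.

The component $V_0$ of $S\setminus(\T\cup\ell^-\cup\ell^+)$ adjacent to $(-3,3)$ is enclosed by $\ell^\pm$ and the floor. Its closure lies in $[-6,6]\times[0,2\delta]$, which contains no forbidden point. Finally, the union of $V_-$, $V_0$, $V_+$ and the open segments $\ell^\pm$ is open and closed in $S\setminus\T$, so it equals $V$.
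\end{proof}

The same proof applies with several gates. One then has a region between each pair of consecutive gates $k<k'$, defined in $\{kw+2<x<k'w-2\}$.

Cut all the paths at the times $T'_j$ of each gate. By (G1), each region, the forbidden points in its closure, and the status of the intermediate zones are determined by a single portion of the paths and the variables $\xi$ of those zones. The gate conditions themselves split into a condition before the times $T_j$, a condition after the times $T_j'$, and the weight $\prod_j\theta_j$. By the strong Markov property, the paths restart at each gate from the same product of uniform laws. Thus, for the strict event and $k_1<\dots<k_r$,
\begin{equation}\label{prod}
\Prob[E_L,\ \G=\{k_1,\dots,k_r\}]=a_{k_1}\,f_{k_2-k_1}\cdots f_{k_r-k_{r-1}}\,b_{d+1-k_r}.
\end{equation}
Each factor is the probability that one portion satisfies its share of the conditions. The sequence $a$ depends on the left boundary condition, $b$ depends on the right one and on $\tau$, and $f$ depends on neither.

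\subsection{Creating gates}

\begin{lemma}\label{surg}
For each zone there is a random transformation, defined on the event that the zone is good, such that:
\begin{itemize}
\item[(i)] the zone becomes a gate, and whether any other zone is good or is a gate does not change;
\item[(ii)] it maps $E_L$ into $E_L$, for the strict and for the relaxed event;
\item[(iii)] the image of $\Prob$ restricted to the event that the zone is good is at most $C_0\Prob$, where $C_0$ does not depend on $L$, the zone or the boundary condition.
\end{itemize}
\end{lemma}

\begin{proof}
In each path, erase the inner pieces. Reorder the outer pieces so that all left pieces come before all right pieces, keeping the order within each group. Join consecutive pieces of the same group by new inner pieces with heights in $I_3$. Join the last left piece to the first right piece by a \emph{link}, as follows.

For $j\ge2$, the link stays in $[-1,3]\times I_3$. It goes to $\{x=2\}$ in such a way that $Z^j[T_j,T'_j]$ is straight, returns to $\{x=0\}$, and ends with an inner piece. For $j=1$, the link stays in the zone. It draws a left wall, a floor and a right wall as in (G2), with $Z^1[T_1,T_1']$ straight, then returns to $\{x=0\}$ and ends with an inner piece. Its other parts have heights in $I_3$.

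Each of these connectors is sampled from the law of the process, restricted to the required behavior and conditioned on its endpoint. By (P2), the corresponding endpoint densities are bounded below, uniformly for endpoints with heights in $[4\delta,\pi-4\delta]$. Finally, resample $\xi$ uniformly on $(0,\theta_0)$, where $\theta_0>0$ is a lower bound for $\prod_j\theta_j$ on straight pieces.

(i) The left and inner pieces stay in $\{x\le1\}$, so $T_j$ and $T_j'$ occur in the link. Afterwards the path stays in $\{x\ge-1\}$. Hence the zone is a gate. The ordered sequence of passages of each path through any other zone is unchanged.

(ii) The erased points and the new blue points lie in $Q=\{|x|<4,\ y>2\delta\}$. The walls, their extensions and the floor separate $Q$ from the bottom. In the Brownian case the extensions lie in the part of the zone above height $\pi-4\delta$. This part contains no old trace and touches the top, so on $E_L$ it is disjoint from the old visible region $V$.

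A curve from $(0,L)$ that avoids the new set $\T$ remains in $V$ as long as it has not entered $Q$. It can therefore meet neither the walls, nor the floor, nor the extensions, and it never enters $Q$. Thus the new visible region is contained in $V\setminus Q$, and its closure has no forbidden point.

(iii) We can treat each path separately. Fix the sequence of types (left or right) of its outer pieces; there are at most $2^M$ choices. Let $\Theta$ be the product of the laws of these pieces, where the starting point of each piece but the first is integrated against length measure at heights in $[4\delta,\pi-4\delta]$. By the strong Markov property, the joint law of the outer pieces has a density with respect to $\Theta$, namely the product of the exit densities of the inner pieces. By (P3), this is at most $C^M$.

The strong Markov property also shows that the law of the path dominates the following measure: sample the pieces from $\Theta$, reorder them, insert the connectors, and weight by the product of the endpoint densities of the connectors. There is no overcounting here, because the pieces and connectors can be recovered from the resulting path once the sequence of types is fixed. The weight is at least $c_1^M$. So the law of the transformed path is at most $(2C/c_1)^M$ times the original law. Resampling $\xi$ contributes a factor $1/\theta_0$.
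\end{proof}

\begin{lemma}\label{pattern}
Let $\lambda,\delta,M$ be as in Lemma \ref{good}. For every set $\Lambda$ of consecutive zones and every event $D$ determined by $\G\setminus\Lambda$,
$$\Prob[E_L\cap D,\ \G\cap\Lambda=\emptyset]\le e^{-c_1|\Lambda|}\,\Prob[E_L\cap D]+Ce^{-\lambda|\Lambda|}.$$
\end{lemma}

\begin{proof}
Let $E'$ be the event on the left. For $\Lambda'\subset\Lambda$, apply Lemma \ref{surg} successively to the zones of $\Lambda'$. This gives
$$C_0^{-|\Lambda'|}\,\Prob[E',\text{ all zones of }\Lambda'\text{ are good}]\le\Prob[E_L\cap D,\ \G\cap\Lambda=\Lambda'].$$
Summing over $\Lambda'$ yields $\E[1_{E'}(1+1/C_0)^{g}]\le\Prob[E_L\cap D]$, where $g$ is the number of good zones in $\Lambda$. Lemma \ref{good} bounds the probability that $g\le|\Lambda|/2$.
\end{proof}

\subsection{Two estimates from SLE}

In this subsection we view the configuration in $\HH$ through the exponential map. When the paths start from $-\infty$ and are not stopped, the red and blue ones generate $K_\eta$ and $K_\beta$. As before, $\gamma$ is the right boundary of $K_\eta$.

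\begin{lemma}\label{up}
For the reference boundary condition, $\Prob[E_L,\ 1\in\G,\ d\in\G]\le Ce^{-\sigma wd}$.
\end{lemma}

\begin{proof}
We may assume that $d$ is large. On this event, consider the part of $V$ between the segment $\ell^+$ of gate $1$ and the segment $\ell^-$ of gate $d$. Its closure meets neither the blue paths nor the top, so it is disjoint from $K_\beta$. Hence it is also the part, between these two segments, of the domain to the right of $\gamma$. The tips of the segments are therefore points $\gamma(s')$ and $\gamma(t')$ with $\gamma[s',t']\cap K_\beta=\emptyset$.

Beyond $\ell^+$, the curve $\Gamma^+$ of gate $1$ lies in $K_\eta$. So it confines $\gamma[0,s']$ to $\{|z|\le e^{w+6}\}$. Moreover $\Im\gamma(t')\ge e^{wd-3}\sin\delta$. By (\ref{cap}),
$$s'\le s:=e^{2w+12}/2,\qquad t'\ge t:=(e^{wd-3}\sin\delta)^2/4 .$$
By (\ref{J}), (\ref{gir}) and (\ref{bes}), our probability is at most $\E[e^{-\beta J(s,t)}]\le C(t-s)^{-\sigma/2}$.
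\end{proof}

\begin{lemma}\label{low}
Add to the reference boundary condition the obstacles $F_-=\{x\le0\}$ and $F_+=\{x\ge0\}$. Then $\liminf_{L\to\infty}e^{\sigma L}\,\Prob[E_L]>0$.
\end{lemma}

\begin{proof}
Let $R=e^L$, and let $\Omega$ be the component of $\{z\in\HH:1<|z|<R\}\setminus\gamma$ adjacent to $(1,R)$. The event $E_L$ holds if $K_\beta\cap\overline\Omega=\emptyset$. To estimate the probability of this, we use the Poisson description of $K_\beta$.

Fix $s>0$ such that $D=\{\gamma[0,s]\subset\{|z|<1/2\}\}$ has positive probability, and put $t=2R^2$. By (\ref{cap}), $\gamma[0,t]$ reaches $\{|z|=2R\}$. Suppose that $D$ holds and that $J(s,t)<\infty$, so that $\overline\Omega\cap\R_-=\emptyset$. An excursion from $\R_-$ that stays in $\{1/2<|z|<2R\}$ and meets $\overline\Omega$ must hit $\gamma[s,t]$, and it avoids $\gamma[0,s]$. Any other excursion meeting $\overline\Omega$ crosses $\{1/2<|z|<1\}$ or $\{R<|z|<2R\}$. By scale invariance, such excursions have bounded mass. Hence
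$$\Prob[E_L]\ge c_1\,\E[1_D\,e^{-\beta J(s,t)}],$$
and we conclude by (\ref{gir}), (\ref{bes}) and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Put $\varepsilon=1/(2\sigma+2)$ and $\lambda=(\sigma+1)w/\varepsilon$. Choose $\delta$ and $M$ as in Lemma \ref{good}, and such that $\Prob[E_{3w},\text{ both zones are good}]>0$ for the reference boundary condition. Write $a^*$ and $b^*$ for the reference sequences with $\tau=0$. By Lemma \ref{surg} and (\ref{prod}), $a_1^*f_1b_1^*>0$. For any sequence $(s_k)$, write $\tilde s_k=e^{\sigma wk}s_k$.

\medbreak\noindent{\bf Between gates.}
Define $u$ by $\sum_{k\ge0}u_kz^k=(1-\sum_{k\ge1}f_kz^k)^{-1}$. For $d=k+1$ and $\tau=0$, the probability in Lemma \ref{up} is $a_1^*u_kb_1^*$. Therefore $\tilde u_k\le C$. Lemma \ref{pattern}, with $\Lambda=\{2,\dots,k\}$ and $D=\{1,k+1\in\G\}$, gives $f_k\le Ce^{-c_1k}u_k+Ce^{-\lambda k}$. Hence
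\begin{equation}\label{fgap}
\tilde f_k\le Ce^{-c_1k}.
\end{equation}

\medbreak\noindent{\bf The right end.}
Use the reference condition on the left and the given one on the right. Take $d=k$, $\Lambda=\{2,\dots,k\}$ and $D=\{1\in\G\}$. Lemma \ref{pattern} gives $b_k\le Ce^{-c_1k}\sum_{i\le k}u_{k-i}b_i+Ce^{-\lambda k}$, so that
\begin{equation}\label{rec}
\tilde b_k\le Ce^{-c_1k}\Big(1+\sum_{i\le k}\tilde b_i\Big).
\end{equation}
For large $k$, the expression in parentheses grows by a factor at most $(1-Ce^{-c_1k})^{-1}$ from $k-1$ to $k$. For small $k$ we use $b_k\le1$. So this expression is bounded, and $\tilde b_k\le Ce^{-c_1k}$.

\medbreak\noindent{\bf The left end.}
We treat the strict and relaxed events together; $f$, $u$ and $b$ always refer to the strict one. Call a gate \emph{clean} if $\overline{V_+}$ contains no point that is forbidden in the strict sense.

Let $v_k$ be the probability that the paths, up to the times $T_j'$ of zone $k$, satisfy their share of $E_L\cap\{k\in\G\}$. Let $a_k$ be the probability that, in addition, a strictly forbidden point is visible between $i$ and $k$ for every gate $i<k$. For the strict event, this is the $a_k$ of (\ref{prod}). Cutting at gates as before,
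\begin{equation}\label{dec}
v_k=\sum_{i\le k}a_iu_{k-i},\qquad\Prob[E_L]=r_d+\sum_{k\le d}v_kb_{d+1-k},
\end{equation}
where $r_d=\Prob[E_L,\text{ no gate is clean}]$.

On the strict event, every gate is clean. On the relaxed event, if gate $i$ is not clean, then a blue path goes from height at least $c_1e^{wi}$ down to height $1$ in $\HH$. Its height is a three-dimensional Bessel process. So in both cases
$$\Prob[E_L,\ i\text{ is a gate that is not clean}]\le Cv_ie^{-wi}.$$

Now use the reference condition on the right, with $d=k$ and $\tau=0$. Then $a_kb_1^*$ is the probability that $E_L$ holds and that $k$ is the first clean gate. On this event, either $\Lambda_k=\{i:(1-\varepsilon)k\le i<k\}$ contains no gate, or it contains one that is not clean. Lemma \ref{pattern} with $D=\{k\in\G\}$ gives
\begin{equation}\label{left}
a_kb_1^*\le e^{-c_1|\Lambda_k|}v_k+Ce^{-\lambda|\Lambda_k|}+C\sum_{i\in\Lambda_k}v_ie^{-wi}.
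\end{equation}
We have $\tilde v_i\le C\sum_{l\le i}\tilde a_l$, $\lambda\varepsilon=(\sigma+1)w$ and $(\sigma+1)(1-\varepsilon)=\sigma+1/2$. Hence $\tilde a$ also satisfies (\ref{rec}). It follows that $\tilde a_k\le Ce^{-c_1k}$ and $\tilde v_k\le C$.

The same alternative, for the given boundary condition, bounds $r_d$ by the right-hand side of (\ref{left}) with $k=d$ and with $\Prob[E_L]$ in place of $v_k$. By (\ref{dec}), $\tilde r_d\le Ce^{-c_1d}(1+\tilde r_d)$. Consequently
\begin{equation}\label{conv}
e^{\sigma w(d+1)}\,\Prob[E_L]=(\tilde a*\tilde u*\tilde b)_{d+1}+O(e^{-c_1d}).
\end{equation}

\medbreak\noindent{\bf Conclusion.}
By (\ref{fgap}), $\varphi(z)=\sum\tilde f_kz^k$ is analytic in a disc of radius larger than $1$. Since $\tilde u$ is bounded, $\varphi(1)\le1$. If $\varphi(1)<1$, then $\tilde u$ is summable and (\ref{conv}) tends to $0$ for every boundary condition, contradicting Lemma \ref{low}. Hence $\varphi(1)=1$.

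As $f_1>0$, the only zero of $1-\varphi$ in the closed unit disc is the simple zero at $1$. Thus $\tilde u_k=1/\varphi'(1)+O(e^{-c_1k})$, and
$$e^{\sigma L}\,\Prob[E_L]=c_w(L)+O(e^{-\chi L}),\qquad
c_w(L)=\frac{e^{\sigma\tau}}{\varphi'(1)}\sum_k\tilde a_k\sum_k\tilde b_k .$$
The function $c_w$ is bounded and $w$-periodic. The same conclusion holds with any $w'\ge w_0$ in place of $w$, so $c_w(L+w')-c_w(L)\to0$ as $L\to\infty$. Being periodic, this difference vanishes. Since $w'\ge w_0$ is arbitrary, $c_w$ is a constant $c$. Being the limit of $e^{\sigma L}\Prob[E_L]$, it does not depend on $\delta$ or $M$.

Finally, suppose that the strict event has positive probability for some $L\ge2w$. We can choose $\delta$ and $M$ so that also $\Prob[E_L,\text{ zone }1\text{ is good}]>0$. By Lemma \ref{surg} and (\ref{prod}), neither $a$ nor $b$ vanishes identically, so $c>0$. The relaxed event contains the strict one. \qed

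\section{Asymptotics}

\subsection{Hiding between one-sided restriction samples}

Write $\eta$ and $\beta$ as finite sums of numbers in $(0,1)$. By scaling, $H(r,R)$ has the probability of the strict event $E_L$ for the reference boundary condition, with $L=\log(R/r)$. Theorem \ref{T3} gives the first part of Theorem \ref{T1}.

For the second part, use the Brownian case and the relaxed event, and add the window $U_+=\{x\ge0,\ \Im e^z\le1\}$ to the reference condition. The strict event has positive probability: let $Z^1$ run below the others in $S$ until all of them are far above height $e^L$ in $\HH$, and let none of them return to that height.

\subsection{The conditioned samples}\label{cond}

Let $A$ be as in Section 2.1. Given that $K_\eta$ and $K_\beta$ avoid $A$, their images under $\Phi_A$ have the original joint law. As $r\to0$ and $R\to\infty$, the image of $\{r\le|z|\le R\}\setminus A$ lies between two half-annuli with radii $(1+o(1))\Phi_A'(0)r$ and $(1+o(1))R$. The hiding event is monotone in this set, so Theorem \ref{T1} gives
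$$\Prob[(K_\eta\cup K_\beta)\cap A=\emptyset\mid H(r,R)]\longrightarrow\Phi_A'(0)^{\eta+\beta+\sigma}.$$
Thus the Euclidean conditioning leads to the same restriction measure as the change of measure in \cite{W}.

\subsection{Brownian motions}

Let $N=m+n$. The $N$ Brownian motions reach height $R$ inside $\HH$ with probability $R^{-N}$. Given this, their logarithms are paths of exponent $1$ started from $i\pi/2$. Then $\mathcal A_R$ is the relaxed event with $L=\log R$ and
$$F_-=\{x\le0,\ y=\pi/2\},\quad F_+=F^s=\{\Im e^z\ge1\},\quad U_+=\{x\ge0\},\quad F^b=U_-=\emptyset .$$
The strict event has positive probability. Indeed, one red path can go down, hit $[0,i]$ near $i/2$, move right and then climb along $\{\Re z=1\}$, while the others stay close to $[i,iR]$. This proves the first part of Theorem \ref{T2}.

\section{The picture in a strip}

\subsection{Last exit from height one}

We turn to $\mathcal B_R$. Translate by $-i$ and put $h=R-1$, so that the strip is $\{0<\Im z<h\}$. Write $\rad$ for the largest distance from the origin reached by a path or a family of paths. Let $\nn$ be It\^o's measure on planar Brownian excursions in $\HH$ started from $0$, normalized by $\nn(\text{reach height }y)=1/y$. By scaling, $\nn(\rad>r)$ is proportional to $1/r$. We write $x_\zeta\in\R$ for the endpoint of an excursion $\zeta$.

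A \emph{prefix} is a Brownian motion started from $0$, conditioned to stay forever above height $-1$, and stopped at its last visit to $\R$. Let $\Pi_1$ be its law, and let $\Pi=\Pi_1^{\otimes N}$. The conditioning is the Doob transform by $1+\Im z$, which equals $1$ on $\R$. So a prefix consists of the usual Poisson process of excursions away from $\R$, without those that reach height $-1$, run for an independent exponential local time of mean $1$.

From $z$, the conditioned motion visits $\R$ with probability at most $1/(1+\Im z)$. Hence $\Pi_1(\rad>r)$ is at most the probability that an unconditioned Brownian motion reaches $\{|z|=r\}$ before height $-1$. Therefore, as $r\to\infty$,
\begin{equation}\label{tail}
\Pi_1(\rad>r)\le(1+o(1))\,\nn(\rad>r)=O(1/r).
\end{equation}

Given $N$ prefixes $\omega$, continue each of them by an independent \emph{final excursion}, that is, a Brownian motion conditioned to stay in $\HH$ and stopped at height $h$. Let $q_h(\omega)$ be the probability that no blue point is then on the boundary of the component containing $+\infty$ in the strip. Put $q_h(\omega)=0$ if some prefix reaches height $h$. A prefix stays below height $h$ with probability $h/R$. So the decomposition at the last visit to $\R$ before reaching height $h$ gives
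\begin{equation}\label{B}
\Prob[\mathcal B_R]=h^{-N}\int q_h\,d\Pi .
\end{equation}

Suppose that $\rad(\omega)\le r\le h$. After scaling by $1/r$, the prefixes define a left boundary condition: their traces in $\overline\HH$ form $F_-$, and the blue ones form $F^b$. The right boundary condition is that of Section 4.3. By the uniformity in Theorem \ref{T3},
\begin{equation}\label{q}
q_h(\omega)=c(\omega)h^{-\sigma}+O((r/h)^{\sigma+\chi}),\qquad0\le c(\omega)\le Cr^\sigma .
\end{equation}

\subsection{When $\sigma<1$}

Decrease $\chi$ so that $\sigma+\chi<1$. By (\ref{tail}), $\rad^{\sigma+\chi}$ is $\Pi$-integrable. Use (\ref{q}) when $\rad\le h$, and use $q_h\le1$ and $c\le C\rad^\sigma$ otherwise. This gives
$$h^\sigma\int q_h\,d\Pi=\int c\,d\Pi+O(h^{-\chi}).$$
The limit is positive because $\mathcal A_R\subset\mathcal B_R$. With (\ref{B}), this proves the first case for $\mathcal B_R$, with a power-law error.

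\subsection{One large excursion}

Write $q_h(\zeta)$ and $c(\zeta)$ for the values of $q_h$ and $c$ when one red prefix is the excursion $\zeta$ and all the others are reduced to the point $0$. If $x_\zeta>0$ and $\zeta$ stays below height $h$, then $q_h(\zeta)>0$, since all the final excursions may go nearly straight up. By Theorem \ref{T3}, $c(\zeta)>0$ whenever $x_\zeta>0$.

\begin{lemma}\label{jump}
For every $s>0$,
$$\lim_{h\to\infty}h\int_{\rad>sh}q_h\,d\Pi=G(s):=m\int_{\rad>s,\ x_\zeta>0}q_1(\zeta)\,\nn(d\zeta).$$
\end{lemma}

\begin{proof}
Scale by $1/h$, so that the local time of a prefix has mean $1/h$. By (\ref{tail}), we can neglect the event that two prefixes have radius larger than $s$. By Palm's formula and the lack of memory of the exponential law, a prefix with a marked upward excursion has intensity $h^{-1}\nn(d\zeta)$, where $\zeta$ is preceded and followed by two independent prefixes. The radii of these two tend to $0$ in probability.

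Restrict this intensity to $\rad(\zeta)>s/2$ and to total radius larger than $s$. Its mass is then $h^{-1}(\nn(\rad>s)+o(1))$, and prefixes with several such excursions contribute $O(h^{-2})$. By (\ref{tail}), it therefore differs by $o(1/h)$ in total variation from the law of a prefix restricted to $\{\rad>s\}$.

Translate so that $\zeta$ starts from $0$. In the limiting configuration, one path consists of $\zeta$ and a final excursion from $x_\zeta$, and the others are final excursions from $0$. Final excursions started from nearby points can be coupled so that, with high probability, they agree after leaving a small disc. So, with probability tending to $1$, the actual and limiting configurations agree outside two discs around $0$ and $x_\zeta$, whose radii tend to $0$. Since $\nn(\rad>s/2)<\infty$, it remains to identify the limit of the hiding event.

Suppose first that $\zeta$ is blue or that $x_\zeta<0$. The $N$ strands leaving $0$ have the germs of independent Brownian excursions. By symmetry and Blumenthal's law, there are a.s. arbitrarily small semicircles around $0$ on which the first point of the paths, seen from the positive axis, is blue. Fix one. For large $h$, no red path touches the real axis to the right of the small disc around $0$. So this blue point can be reached from $+\infty$ without crossing a red path, and hiding fails.

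Suppose now that $\zeta$ is red and that $x_\zeta>0$. The final excursion from $x_\zeta$ separates a neighborhood of $0$ from $+\infty$, so changes near $0$ are irrelevant. Near $x_\zeta$ there are only two strands, both red. By reversibility of $\nn$, their germs are again those of independent excursions.

Consider the event that the two extreme points of these strands on the semicircle of radius $\varrho$ around $x_\zeta$ are joined by the strands within the half-annulus of radii $\varrho/2$ and $2\varrho$. For two independent infinite excursions, it has a positive probability that does not depend on $\varrho$. By Blumenthal's law, it a.s. occurs for arbitrarily small $\varrho$. Fix such a $\varrho$, with no blue point within distance $2\varrho$ of $x_\zeta$.

The arc of the semicircle between the real axis on the left and the left extreme point is separated from $+\infty$ by the final excursion. So the corresponding arc on the right cuts the visible region into two parts. The inner part stays within distance $2\varrho$ of $x_\zeta$ and sees no blue point. The outer part stays at distance at least $\varrho/2$ from $x_\zeta$, and is unaffected by changes in a smaller disc. Thus the hiding events in the two configurations coincide with probability tending to $1$. There are $m$ choices for the red path, and the lemma follows.
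\end{proof}

\subsection{When $\sigma\ge1$}

Suppose that $\sigma>1$. By (\ref{tail}) and (\ref{q}),
$$h\int_{\rad\le sh}q_h\,d\Pi\le Ch^{1-\sigma}\int_{\rad\le sh}\rad^\sigma d\Pi\le Cs^{\sigma-1}\qquad(0<s\le1).$$
Together with Lemma \ref{jump}, this shows that $G(0+)$ is finite and that $h\int q_h\,d\Pi\to G(0+)>0$. By (\ref{B}), this is the third case of Theorem \ref{T2}.

Suppose finally that $\sigma=1$. Let $D_k=\{2^k<\rad\le2^{k+1}\}$ and $y_k=\int_{D_k}c\,d\Pi$. By (\ref{tail}) and (\ref{q}), for $h\ge2^{k+1}$,
\begin{equation}\label{yk}
h\int_{D_k}q_h\,d\Pi=y_k+O((2^k/h)^\chi).
\end{equation}
Take $h=2^{k+j}$ and let $k\to\infty$. By Lemma \ref{jump} and scaling, the left-hand side tends to
$$G(2^{-j})-G(2^{1-j})=m\int_{1<\rad\le2,\ x_\zeta>0}2^jq_{2^j}(\zeta)\,\nn(d\zeta).$$
By (\ref{q}), this equals $y+O(2^{-\chi j})$, where
$$y=m\int_{1<\rad\le2,\ x_\zeta>0}c(\zeta)\,\nn(d\zeta)\in(0,\infty).$$
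Since $j$ is arbitrary, $y_k\to y$. Now sum (\ref{yk}) over all $k\ge0$ with $2^{k+1}\le h$. The error terms, and the prefixes with $\rad\le1$ or $\rad>h/2$, contribute $O(1)$ in total. Hence $h\int q_h\,d\Pi\sim y\log_2h$, which completes the proof of Theorem \ref{T2}.

\end{document}
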